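\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bk}{{\boldsymbol\kappa}}
\newcommand{\be}{{\boldsymbol\epsilon}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rF}{\mathrm{F}}
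\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator*{\Res}{Res}

\title{Integral K-theory of quiver varieties,\\ higher level q-Fock spaces and stable envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagao identified the localized equivariant K-theory of the level one quiver varieties of type $\hat A$ with the q-Fock space, as representations of the quantum toroidal algebra. We extend this isomorphism to every framing and every cyclic quiver, including the Jordan quiver, and we remove the localization.

The higher level q-Fock space of Takemura and Uglov, taken over a Laurent polynomial ring with integer coefficients, is identified with the equivariant K-group of an attracting set. Normally ordered wedges go to stable envelopes, and the bar involution goes to Serre duality. Uglov's canonical bases are thereby characterized in terms of coherent sheaves.
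\end{abstract}

\tableofcontents

\section{Introduction}

The equivariant K-groups of \textbf{quiver varieties} carry actions of quantum loop algebras (\cite{Nak2}). For the cyclic quiver with $l$ vertices the algebra is the quantum toroidal algebra. After localization its action can be read off from the torus fixed points (\cite{VV2}, \cite{Neg1}). These are labelled by $L$-tuples of Young diagrams, where the level $L$ is the total dimension of the framing.

\medskip

The same algebra acts on the \textbf{q-Fock space}, through Schur-Weyl duality with the double affine Hecke algebra (\cite{VV1}). Takemura and Uglov constructed this action at every level (\cite{TU}). Their space has a basis of normally ordered wedges, a bar involution and canonical bases, all of which depend on a multicharge (\cite{Ug}).

Nagao proved that the two representations are isomorphic for $L=1$ and $l\ge3$, over a field of rational functions (\cite{Nag}). His map sends fixed points to vectors built from nonsymmetric Macdonald polynomials. He proposed it as a tool for studying canonical bases in K-theory. For that purpose one needs to know what it does to lattices and involutions.

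\medskip

In this paper we construct an explicit map $\Theta$ from the q-Fock space to K-theory, for all $l\ge1$, all $L\ge1$ and all multicharges. Theorem \ref{main} says the following.
\begin{enumerate}
\item[(1)] $\Theta$ is an isomorphism of representations. It takes simultaneous eigenvectors to explicit multiples of the fixed points.
\item[(2)] $\Theta$ maps the lattice spanned by the wedges onto the \emph{non-localized} K-group of the attracting set of a one-parameter subgroup. So it survives every specialization of the parameters, including those at which the eigenvectors have poles.
\item[(3)] $\Theta$ maps the normally ordered wedges to the \textbf{stable envelopes} of small ample slope.
\item[(4)] $\Theta$ turns the bar involution into Serre duality. Hence the matrix of the bar involution is the wall-crossing matrix at slope zero.
\end{enumerate}
Up to symmetries of the quiver variety, every chamber of one-parameter subgroups arises from a multicharge. We treat only the standard stability condition and slopes next to zero.

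\medskip

Part (1) follows Nagao's strategy. The main point is (2). We compare the two lattices at each height one prime of the coefficient ring, where they split into generalized eigenspaces. A dominant eigenspace turns out to have rank one, and a non-dominant eigenspace is generated from lower degree. This forces the lattices to agree. Part (3) then follows by a rigidity argument in the style of Maulik and Okounkov (\cite{MO}, \cite{Ok1}).

\medskip

The closest earlier work, besides \cite{Nag}, is Negu\c{t}'s computation of the action of the slope subalgebras on stable bases, for arbitrary framing (\cite{Neg1}). At level one the Fock space is irreducible under $U_q(\hat{\mathfrak{gl}}_l)$, and his formulas identify the stable bases near slope zero with the standard and costandard bases. Kononov and Smirnov use this in their treatment of the Gorsky-Negu\c{t} conjecture (\cite{GN}, \cite{KS}). Thus for $L=1$ the substance of (2)--(4) is available from these works. For $L>1$ the Fock space is reducible under $U_q(\hat{\mathfrak{gl}}_l)$, with large multiplicities, so that action determines neither $\Theta$ nor the bar involution. To our knowledge the theorem is new for every $L>1$.

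Kodera proved the Yangian analogue of Nagao's theorem at level one, and constructed affine Yangian actions at higher level algebraically (\cite{Ko1}, \cite{Ko2}). Webster realized canonical bases of Fock spaces in category $\cO$ for quiver varieties (\cite{We}). Shen used stable envelopes to identify the K-theory of affine Laumon spaces with dual Verma modules (\cite{Sh}).

\medskip

In \S\ref{prelim}--\S\ref{fock} we fix conventions and describe the two representations. The eigenvectors are constructed in \S\ref{eigen}, and the lattices are compared in \S\ref{isom}.

\section{Preliminaries}\label{prelim}

\subsection{Coefficients}

\subsubsection{}\label{coeff}
Fix $l\ge1$, $L\ge1$ and a \textbf{multicharge} $(c_1,\dots,c_L)\in\Z^L$. Let $\R$ be the fraction field of
\[
\A=\Z[q^{\pm1},t^{\pm1},a_1^{\pm1},\dots,a_L^{\pm1}],\qquad\text{and put}\quad s=q^2t^{-1},\quad \hbar=st=q^2,\quad p=t^l .
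\]
A bar denotes the automorphism of $\R$ that inverts all the variables.

Let $\X$ be the group of monomials in $s,t,a_1,\dots,a_L$. The \textbf{colour} $\col\colon\X\to\Z/l\Z$ and the \textbf{degree} $\deg\colon\X\to\Z$ are the homomorphisms with
\[
\col t=-\col s=1,\quad \col a_b=c_b,\qquad \deg t=-\deg s=L,\quad \deg a_b=Lc_b-lb .
\]
We also put $\deg q=0$. For $U=\sum n_ww\in\Z[\X]$ let $[U]_i$ be the part of colour $i$. Let $U^+$, $U^0$, $U^-$ be the parts of positive, zero and negative degree. Put $U^*=\sum n_ww^{-1}$, $\rk U=\sum n_w$, $\det U=\prod w^{n_w}$ and
\[
\Det U=(-q)^{\rk U}\det U,\qquad \eu(U)=\prod(1-w^{-1})^{n_w},\qquad \theta[U]=\prod\theta(w)^{n_w},
\]
where $\theta(w)=(qw-q^{-1})/(w-1)$. One checks that
\begin{equation}\label{theta}
\theta(w)\,\theta(\hbar^{-1}w^{-1})=1,\qquad \eu(\hbar^{-1}U^*)=\Det(U)\,\theta[U]\,\eu(U).
\end{equation}

\subsubsection{}\label{small}
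Given $\varphi\in\R$, replace each monomial $w$ by $\tau^{\deg w}w$. We call $\varphi$ \textbf{bounded} if the resulting function of $\tau$ is regular at $0$ and $\infty$. Its value at $\infty$ is then written $\lim\varphi$. We call $\varphi$ \textbf{small} if it is bounded and $\lim\varphi=0$.

The bounded elements form a ring, in which the small ones form an ideal. A bounded element of $\A$ equals its limit. If $\deg w>0$, then $(1-w)^{-1}$ is small and $\lim\theta(w^{\pm1})=q^{\pm1}$.

\subsection{Notation for multipartitions}

\subsubsection{}
A multipartition $\lambda=(\lambda^{(1)},\dots,\lambda^{(L)})$ is regarded as the set of \textbf{nodes} $(b,x,y)$ with $x\ge0$ and $0\le y<\lambda^{(b)}_{x+1}$. A node $X=(b,x,y)$ has weight $\chi_X=a_bs^xt^y$ and content $c_b+y-x$. It is an $i$-node if $\col\chi_X=i$.

Two $i$-nodes have weights of equal degree only if they lie on the same diagonal of the same component. For $i$-nodes we write $X>Y$ when $\deg\chi_X>\deg\chi_Y$. This means that $X$ has larger content, or equal content and smaller $b$.

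Let $A_{\lambda,i}$ and $R_{\lambda,i}$ be the sets of addable and removable $i$-nodes. Put $W=\sum a_b$, $V_\lambda=\sum_{X\in\lambda}\chi_X$ and
\[
C_\lambda=W-(1-s)(1-t)V_\lambda=\sum_{Y\text{ addable}}\chi_Y-\hbar\sum_{Y\text{ removable}}\chi_Y .
\]

\subsubsection{}\label{U}
For $\mu=\lambda\cup X$ define
\begin{equation}\label{defU}
U_{\lambda,X}=[\chi_XC_\lambda^*-1+s^{-1}]_0=[\chi_XC_\mu^*+\hbar^{-1}-t^{-1}]_0 .
\end{equation}
In both expressions the contribution of $X$ itself cancels. Each diagonal holds at most one addable or removable node, so $U_{\lambda,X}^0=0$.

\subsection{Quantum toroidal algebra}

\subsubsection{}\label{model}
Let $\mathcal F=\bigoplus_n\mathcal F_n$ be the $\R$-vector space with basis $[\lambda]$, graded by $|\lambda|$. Put $\phi_Y(z)=\theta(z/\chi_Y)$ if $Y$ is addable, and $\phi_Y(z)=\theta(\chi_Y/z)$ if $Y$ is removable. For $i\in\Z/l\Z$, $g\in\R[z^{\pm1}]$ and $m\in\Z$ define
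\begin{equation}\label{EF}
\begin{aligned}
E_i(g)[\lambda]&=\sum_{X\in R_{\lambda,i}}g(\chi_X)\prod_{Y<X}\phi_Y(\chi_X)\,[\lambda\setminus X],\\
F_i(g)[\lambda]&=\sum_{X\in A_{\lambda,i}}g(\chi_X)\prod_{Y>X}\phi_Y(\chi_X)\,[\lambda\cup X],\\
K_i(z)[\lambda]&=\prod_Y\phi_Y(z)\,[\lambda],\qquad\quad H_{i,m}[\lambda]=\sum_{X\in\lambda,\ \col\chi_X=i}\chi_X^m\,[\lambda].
\end{aligned}
\end{equation}
Here $Y$ runs over $A_{\lambda,i}\cup R_{\lambda,i}$.

With $e_{i,n}=E_i(z^n)$, $f_{i,n}=F_i(z^n)$ and the two expansions of $K_i(z)$, this is the familiar action of the \textbf{quantum toroidal algebra} on a generic tensor product of Fock modules, in a particular normalization (\cite{FJMM}, \cite{Neg1}; see \cite[\S2.1]{Nag} for the presentation when $l\ge3$). A map of representations will mean a map that commutes with all $E_i(g)$ and $F_i(g)$. The only relation we use is proved next.

\subsubsection{}\label{comm}
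Let $\gamma=\theta(s^{-1})=q(1-t^{-1})/(1-s)$ if $l=1$, and $\gamma=1$ otherwise.

\begin{lem}
Let $\mu=\lambda\cup X$ with $X$ an $i$-node. The matrix coefficients of $E_i(1)$ and $F_i(1)$ between $[\lambda]$ and $[\mu]$ are $\theta[U_{\lambda,X}^+]$ and $\theta[U_{\lambda,X}^-]$ respectively. Moreover
\begin{equation}\label{bracket}
[E_i(g),F_j(g')]=\frac{\delta_{ij}\,\gamma}{q-q^{-1}}\sum_{w\ne0,\infty}\Res_{z=w}\ g(z)g'(z)K_i(z)\frac{dz}z .
\end{equation}
\end{lem}

\begin{proof}
We have $\phi_Y(z)=\theta(z/\hbar\chi_Y)^{-1}$ for removable $Y$, and $\deg s^{-1}>0>\deg t^{-1}$. So the first expression in (\ref{defU}) gives the coefficient of $F_i$, and the second gives that of $E_i$. The same two expressions show that $\theta[U_{\lambda,X}]$ is $\gamma/(q-q^{-1})$ times the residue of $K_i(z)dz/z$ at $\chi_X$ on $[\lambda]$, and minus that quantity on $[\mu]$. This proves (\ref{bracket}) on the diagonal.

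Let $X\neq X'$ be addable to $\lambda$, and put $J=[(1-s^{-1})(1-t^{-1})\chi_X/\chi_{X'}]_0$. Then
\[
U_{\lambda\cup X',X}=U_{\lambda,X}-J,\qquad U_{\lambda\cup X,X'}=U_{\lambda,X'}-\hbar^{-1}J^* .
\]
By (\ref{theta}), $\theta[J^-]\,\theta[(\hbar^{-1}J^*)^+]=1$. Hence the two paths from $\lambda\cup X'$ to $\lambda\cup X$ cancel in the commutator.
\end{proof}

\section{K-theory of quiver varieties}\label{ktheory}

This section realizes $\mathcal F$ in K-theory. The geometry is standard. We normalize the fixed points and the Hecke correspondences so that (\ref{EF}) holds exactly, and we single out a lattice.

\subsection{Quiver varieties}

\subsubsection{}
Consider the moduli space of data $B_1,B_2\in\mathrm{End}(\mathbb C^n)$, $I\colon\mathbb C^L\to\mathbb C^n$, $J\colon\mathbb C^n\to\mathbb C^L$ such that $[B_1,B_2]+IJ=0$ and the image of $I$ generates $\mathbb C^n$. The torus $\mathbb T$ with representation ring $\A$ acts on it. The fixed points are the multipartitions of size $n$, and the tautological bundle $\mathcal V$ has character $V_\lambda$ at $\lambda$.

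Let $\M_n$ be the fixed locus of the cyclic group dual to the colour, and put $\M=\coprod\M_n$. This is the union of the Nakajima varieties of the cyclic quiver with framing $\sum_b\Lambda_{c_b}$. Its tangent bundle has class $\mathcal P+\hbar^{-1}\mathcal P^*$, where
\[
\mathcal P=[W^*\mathcal V+(s^{-1}-1)\mathcal V^*\mathcal V]_0 .
\]
See \cite{Neg1} for these facts. Write $T_\lambda$ and $P_\lambda$ for the characters of the tangent bundle and of $\mathcal P$ at $\lambda$.

\subsubsection{}\label{tangent}
\begin{lem}
Let $\mu=\lambda\cup X$ with $X=(b,x,y)$. Put $U=U_{\lambda,X}$ and $Z=[(s^{-1}-1)\chi_X^{-1}V_\lambda]_0$. Then
\[
P_\mu-P_\lambda=U+Z-\hbar^{-1}Z^*,\qquad T_\mu-T_\lambda=U+\hbar^{-1}U^* .
\]
The rank of $Z^0$ is $1$ if $y>x$, and $0$ otherwise.
\end{lem}

\begin{proof}
The first identity follows by substituting $V_\mu=V_\lambda+\chi_X$, and it implies the second. Counting the nodes of $\lambda$ on the diagonals through $(b,x+1,y)$ and $X$ gives $\rk Z^0=\min(x+1,y)-\min(x,y)$.
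\end{proof}

\subsubsection{}\label{attr}
Let $\sigma$ be the one-parameter subgroup of $\mathbb T$ that pairs with a character to give its degree. By the lemma $T_\lambda^0=0$, so $\sigma$ has the same fixed points as $\mathbb T$. The \textbf{attracting set} $\M^+$ consists of the points $x$ for which $\lim_{\tau\to0}\sigma(\tau)x$ exists.

It is the inverse image of a closed subset under the projective morphism $\M\to\M_0$ to the affine quotient. It is paved by the attracting cells of the fixed points. Hence
\[
\rK_n=\rK^{\mathbb T}(\M_n^+)
\]
is a free $\A$-module, and it embeds in $\rK^{\mathbb T}(\M_n)\otimes\R$ as a lattice (\cite[Chapter 5]{CG}). Put $\rK=\bigoplus\rK_n$.

\begin{rem}
Take any generic one-parameter subgroup on which $\hbar$ is trivial. After exchanging $s$ and $t$ if necessary, $t$ has positive weight. Let $\eta_b$ be the weight of $a_bt^{-c_b}$ divided by that of $t$. We may permute the components and change the $c_b$ modulo $l$ without changing $\M$. In this way we can arrange $\eta_1>\dots>\eta_L>\eta_1-l$. These inequalities define the chamber of $\sigma$, so every chamber occurs.
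\end{rem}

\subsection{Stable envelopes}

\subsubsection{}\label{norm}
Let $o(\lambda)$ be the number of nodes of $\lambda$ with $y>x$. Define
\[
d_\lambda=(-1)^{\rk P_\lambda^++o(\lambda)}\left(\frac{\det T_\lambda^-}{\det P_\lambda}\right)^{1/2}\eu(T_\lambda^-).
\]
Let $\pt_\lambda$ be the localized class whose restriction is $d_\lambda$ at $\lambda$ and zero at the other fixed points.

In the situation of Lemma \ref{tangent} we have $T_\mu^--T_\lambda^-=U^-+\hbar^{-1}(U^+)^*$. The sign changes by $(-1)^{\rk(U^++Z)}$. The square root changes by $q^{-\rk(U^++Z)}\det(U^++Z)^{-1}$, so it is always a monomial in $\A$. By (\ref{theta}),
\begin{equation}\label{dratio}
d_\mu/d_\lambda=\Det(Z)^{-1}\,\eu(U)\,\theta[U^+].
\end{equation}

\subsubsection{}\label{stab}
Put $\delta_\lambda=\deg\det V_\lambda$. We quote the following result for the slope $(\det\mathcal V)^\eta$. Our normalization differs from the usual one by signs and powers of $q$.

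\begin{thm}[{\cite[\S9]{Ok1}, \cite{AO}, \cite{Ok2}}]
Fix $n$ and a sufficiently small rational number $\eta\neq0$. For $|\lambda|=n$ there is a unique class $S^\eta_\lambda\in\rK^{\mathbb T}(\M_n)$ with the following properties.
\begin{itemize}
\item It is supported on the full attracting set of $\lambda$, that is, the smallest closed union of attracting cells containing $\lambda$.
\item $S_\lambda^\eta|_\lambda=d_\lambda$.
\item The degrees of the monomials in $S^\eta_\lambda|_\mu$ lie in the interval spanned by the degrees of the monomials in $d_\mu$, translated by $\eta(\delta_\mu-\delta_\lambda)$.
\end{itemize}
\end{thm}

Write $S_\lambda^\pm$ according to the sign of $\eta$. Since $d_\lambda$ is a unit times $\eu(T_\lambda^-)$, the classes $S^+_\lambda$ form a basis of $\rK_n$. Since $\det\mathcal V$ is ample, the other fixed points $\mu$ in the support have $\delta_\mu<\delta_\lambda$. Therefore
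\begin{equation}\label{Striang}
S_\lambda^+=\pt_\lambda+\sum_{\delta_\mu<\delta_\lambda}\frac{S^+_\lambda|_\mu}{d_\mu}\,\pt_\mu,\qquad\text{and the coefficients in the sum are small.}
\end{equation}

\subsubsection{}\label{duality}
Let $\alpha^\vee$ be the derived dual of a class $\alpha$. The twisted \textbf{Serre duality}
\[
\mathbb D\alpha=(-1)^{\rk\mathcal P}(\det\mathcal P)^{-1}\otimes\alpha^\vee
\]
is a bar-semilinear involution that preserves supports. We have $\overline{d_\lambda}=(-1)^{\rk P_\lambda}\det(P_\lambda)\,d_\lambda$, so $\mathbb D\pt_\lambda=\pt_\lambda$. Uniqueness in Theorem \ref{stab} then gives $\mathbb DS_\lambda^+=S_\lambda^-$.

\subsection{Representation on K-theory}

\subsubsection{}\label{hecke}
The \textbf{Hecke correspondence} $\mathfrak P_i\subset\M\times\M$ consists of the pairs in which the first representation is a quotient of the second, with a one-dimensional kernel $\mathcal L$ of colour $i$. Let $p_1,p_2$ be the projections. Define classes $\mathcal U,\mathcal Z$ on $\mathfrak P_i$ by the formulas for $U,Z$, with $\mathcal L$ and $p_1^*\mathcal V$ in place of $\chi_X$ and $V_\lambda$.

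The variety $\mathfrak P_i$ is smooth, with tangent character $T_\lambda+U_{\lambda,X}+[t^{-1}]_0$ at the fixed point $(\lambda,\lambda\cup X)$ (\cite{Nak1}, \cite{Neg1}, \cite{Neg2}). Put $\varsigma=1-t$ if $l=1$, and $\varsigma=1$ otherwise. On localized K-theory define
\begin{align*}
E_i(g)\alpha&=\varsigma\,p_{1*}\bigl(g(\mathcal L)\otimes\Det\mathcal Z\otimes p_2^*\alpha\bigr),\\
F_i(g)\alpha&=\varsigma\,p_{2*}\bigl(g(\mathcal L)\otimes\Det(\mathcal U+\mathcal Z)^{-1}\otimes p_1^*\alpha\bigr).
\end{align*}
Up to scalars and tautological line bundles, these are the operators of \cite{VV2}, \cite{Nak2} and \cite{Neg1}. Let $H_{i,m}$ be multiplication by the $m$-th Adams operation applied to $[\mathcal V]_i$.

\subsubsection{}\label{geom}
\begin{prop}
In the basis $\pt_\lambda$ these operators are given by (\ref{EF}). The lattice $\rK$ is stable under $H_{i,m}$. For $g\in\A[z^{\pm1}]$ it is stable under $E_i(g)$ and $F_i(g)$ if $l\ge2$, and under their multiples by $1-s$ if $l=1$.
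\end{prop}

\begin{proof}
By localization, the coefficients of $E_i(1)$ and $F_i(1)$ between $\pt_\lambda$ and $\pt_\mu$ are
\[
\Det(Z)\,\eu(U)^{-1}\,d_\mu/d_\lambda\qquad\text{and}\qquad\Det(U+Z)^{-1}\,\eu(\hbar^{-1}U^*)\,d_\lambda/d_\mu .
\]
By (\ref{theta}) and (\ref{dratio}) they equal $\theta[U^+]$ and $\theta[U^-]$. Now apply Lemma \ref{comm}.

A kernel supported on $\M\times_{\M_0}\M$ preserves $\rK$, because $\M^+$ is an inverse image from $\M_0$. For $l\ge2$, $\mathfrak P_i$ lies in this fibre product. For $l=1$, the maps $B_1,B_2$ act on $\mathcal L$ by two functions. Their Koszul complex has class $(1-s)(1-t)$ and is supported in the fibre product.
\end{proof}

\section{Representation on the q-Fock space}\label{fock}

Here we recall the construction of Takemura and Uglov. We write it for left modules, and in a form that makes sense for every $l\ge1$.

\subsection{The double affine Hecke algebra}

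\subsubsection{}
Let $\mathbb U$ be the free $\A$-module with basis $y_\kappa$ ($\kappa\in\Z$). We write $\kappa=b+Lm$ with $1\le b\le L$. Congruences between such indices are modulo $L$. Put $\delta=1$ if $\kappa\equiv\kappa'$, and $\delta=0$ otherwise. Define
\begin{equation}\label{T}
\sT(y_\kappa\otimes y_{\kappa'})=
\begin{cases}
(-q)^{\delta}\,y_{\kappa'}\otimes y_\kappa-(q-q^{-1})\sum_{\kappa'<j<\kappa}y_j\otimes y_{\kappa+\kappa'-j}&(\kappa>\kappa'),\\[2pt]
(-q)^{-\delta}\,y_{\kappa'}\otimes y_\kappa+(q-q^{-1})\sum_{\kappa\le j<\kappa'}y_j\otimes y_{\kappa+\kappa'-j}&(\kappa\le\kappa'),
\end{cases}
\end{equation}
where the sums run over $j\equiv\kappa$. With $y_\kappa=z^m\mathfrak e_b$, this is $q^{-1}$ times the matrix Demazure-Lusztig operator of \cite[\S2.2]{TU}. We have conjugated that operator by the sign $(-1)^{\#\{j<k\,:\,b_j>b_k\}}$ on tensors.

\subsubsection{}\label{daha}
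Fix an integer $M$ such that all $N_b=c_b+lM$ are at least $2$, and put $N=\sum N_b$. Let $\mathbb M\subset\mathbb U^{\otimes N}$ be spanned by the tensors $y_\bk$ for which $\bk\in\Z^N$ has $N_b$ entries congruent to $b$.

Let $\sT_k$ and $\sP_k$ be $\sT$ and the flip, acting on the factors $k,k+1$. Let $\sX_k$ add $L$ to $\kappa_k$. Let $\sD_k$ multiply $y_\bk$ by $D(\kappa_k)$, where
\[
D(b+Lm)=(-q)^{1-N_b}a_b^{-1}t^{c_b}p^m,\qquad\text{so that}\quad\deg D(\kappa)=l\kappa .
\]
The values $D(1),\dots,D(L)$ play the role of the free parameters in \cite{TU}. Put $\varpi=\sP_{N-1}\cdots\sP_1\sD_1$ and
\[
\sY_k=\sT_k\cdots\sT_{N-1}\,\varpi\,\sT_1^{-1}\cdots\sT_{k-1}^{-1},\qquad
\omega=\sX_N\sT_{N-1}^{-1}\cdots\sT_1^{-1}=\sX_N\varpi\sY_1^{-1}.
\]

This is Cherednik's representation of the double affine Hecke algebra (\cite[\S5]{TU}). The $\sT_k$ satisfy the braid relations. The $\sY_j$ commute with each other, and $\sY_j$ commutes with $\sT_k$ for $j\ne k,k+1$. Moreover
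\begin{gather*}
(\sT_k-q)(\sT_k+q^{-1})=0,\qquad\sT_k\sX_k\sT_k=\sX_{k+1},\qquad\sT_k\sY_{k+1}\sT_k=\sY_k,\\
\omega\sT_{k+1}=\sT_k\omega,\qquad\omega\sY_{k+1}=\sY_k\omega,\qquad p\,\omega\sY_1=\sY_N\omega .
\end{gather*}

Let $\mathbb M^{\le}$ be the span of the $y_\bk$ all of whose entries have $m\le M$. It is stable under $\sT_k^{\pm1}$, $\sY_k^{\pm1}$ and $\omega^{-1}$. The operators $\sT_k$ and $\sY_k$ preserve $\sum\kappa_j$.

\subsection{The q-Fock space}

\subsubsection{}
Let $\mathbb V$ be the $\R$-vector space with basis $v_1,\dots,v_l$. Define $\sT$ on $\mathbb V^{\otimes2}$ by the quadratic relation and
\[
\sT(v_\epsilon\otimes v_\epsilon)=q\,v_\epsilon\otimes v_\epsilon,\qquad\sT(v_\epsilon\otimes v_{\epsilon'})=v_{\epsilon'}\otimes v_\epsilon\quad(\epsilon<\epsilon').
\]
The \textbf{q-wedge space} $\bigwedge$ is the quotient of $\mathbb M\otimes_\A\mathbb V^{\otimes N}$ by the images of the operators $\sT_k\otimes1-1\otimes\sT_k$.

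The class of $y_\bk\otimes v_\be$ is a \textbf{normally ordered wedge} if $\bk$ is non-decreasing and $\epsilon_k>\epsilon_{k+1}$ whenever $\kappa_k=\kappa_{k+1}$. These classes form a basis (\cite[\S3.2]{TU}).

A composition $\bd=(d_1,\dots,d_l)$ of $N$ cuts $\{1,\dots,N\}$ into $l$ consecutive \textbf{segments}. Write $[f]_\bd$ for the class of $f\otimes v_1^{\otimes d_1}\otimes\dots\otimes v_l^{\otimes d_l}$. Then $\bigwedge=\bigoplus_\bd\bigwedge_\bd$. The summand $\bigwedge_\bd$ is the quotient of $\mathbb M\otimes\R$ by the images of $\sT_k-q$, for $k$ and $k+1$ in a common segment.

\subsubsection{}\label{range}
Suppose that each $\lambda^{(b)}$ has at most $N_b$ rows. To row $r$ of component $b$ ($0\le r<N_b$) attach the factor $y_{b+Lm}\otimes v_\epsilon$ determined by
\[
\epsilon-lm=c_b+\lambda^{(b)}_{r+1}-r .
\]
Let $u_\lambda$ be the normally ordered wedge of these factors. We obtain in this way exactly the normally ordered wedges whose factors all have $m\le M$.

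From now on \emph{we work in degrees $n<\min_bN_b$}. Let $\rF_n$ be the $\A$-span of the $u_\lambda$ with $|\lambda|=n$. Increasing $M$ appends a full layer of $lL$ factors and sends $u_\lambda$ to $u_\lambda$. With this identification, $\rF=\bigoplus_n\rF_n$ is the \textbf{q-Fock space} of level $L$ with the given multicharge.

\subsection{Schur-Weyl duality}

\subsubsection{}\label{sw}
For $1\le i\le l$, put $k=d_1+\dots+d_i$ and
\[
\sF_i(g)[f]_\bd=\sum_{j=0}^{d_i-1}q^{j+1-d_i}\bigl[\omega^{-\delta_{i,l}}\,g(t^i\sY_k^{-1})\,\sT_{k-1}\cdots\sT_{k-j}f\bigr]_{\bd-\mathbf e_i+\mathbf e_{i+1}} .
\]
For $0\le i<l$, put $k=d_1+\dots+d_i+1$ and
\[
\sE^\circ_i(g)[f]_\bd=\sum_{j=0}^{d_{i+1}-1}q^{j+1-d_{i+1}}\bigl[\omega^{\delta_{i,0}}\,g(t^i\sY_k^{-1})\,\sT_k\cdots\sT_{k+j-1}f\bigr]_{\bd+\mathbf e_i-\mathbf e_{i+1}} .
\]
The indices of the unit vectors $\mathbf e_i$ are read modulo $l$, and $\sF_0=\sF_l$.

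These operators are well defined. Indeed, $[f]_\bd=0$ exactly when $f$ is killed by the symmetrizer $\sum q^{\ell(w)}\sT_w$ of the segments. The sum over $j$ is a multiple of the factor that completes the symmetrizer in which $k$ is split off to the symmetrizer of $\bd$. The former symmetrizer commutes with $\sY_k$. After conjugation by the power of $\omega$, it is a right factor of the symmetrizer of the target.

The operator $\sE_0^\circ$ feels the bottom of the truncation. To correct for this, put $\rho_b=a_bs^{N_b-1}t^{-1}$ and
\[
\sE_0(g)=\sE^\circ_0\Bigl(g(z)\prod_b\theta(\rho_b/z)^{-1}\Bigr),\qquad\sE_i(g)=\sE_i^\circ(g)\quad(i\ne0).
\]
Proposition \ref{nsmp} will show that the poles $z=a_bs^{N_b}$ are not eigenvalues of $\sY_1^{-1}$.

\subsubsection{}\label{TUaction}
For $i\ne0$ these are the formulas of Varagnolo and Vasserot (\cite[Theorem 3.3]{VV1}; see \cite[4.1.4]{Nag}). For $l\ge2$, $\sE_i^\circ(1)$ and $\sF_i(1)$ are the Chevalley generators acting on finite wedges.

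For $l\ge3$ the toroidal action of \cite{TU} is generated, up to a rescaling of $z$, by the operators with $i\ne0$ and by the Chevalley generators $e_0,f_0$ on semi-infinite wedges. For large $M$ we have $f_0=\sF_0(1)$. The operator $e_0$ is $q^L\sE_0^\circ(1)$, followed by deletion of the normally ordered wedges having a factor with $m>M$. We check in \ref{horizontal} that $e_0=\sE_0(1)$, so our representation is theirs. This comparison is not used in the proof of the main theorem.

\section{Simultaneous eigenvectors}\label{eigen}

We now diagonalize the operators $\sY_k$, by the intertwiner method of Cherednik, Knop and Sahi (see \cite{Ch}). In the limit of \ref{small} the eigenvectors become the standard basis of a parabolic module. For $L=1$ this was shown by Ion (\cite{Ion}). Reordering the factors as in \cite[\S6.2]{Nag} then produces a basis of the q-Fock space in which (\ref{EF}) holds.

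\subsection{Nonsymmetric Macdonald polynomials}

\subsubsection{}\label{nsmp}
Write $\bk'\prec\bk$ if $\|\bk'\|<\|\bk\|$ for the Euclidean norm, or if the norms agree and $\sum k\kappa'_k>\sum k\kappa_k$. Put
\begin{align*}
\inv\bk&=\#\{j<k\mid\kappa_j\equiv\kappa_k,\ \kappa_j\ge\kappa_k\},\\
r_k&=\#\{j\mid\kappa_j\equiv\kappa_k,\ \kappa_j<\kappa_k\}+\#\{j>k\mid\kappa_j=\kappa_k\}.
\end{align*}

\begin{prop}
The space $\mathbb M\otimes\R$ has a unique basis of simultaneous eigenvectors $\Phi_\bk\in(-q)^{-\inv\bk}y_\bk+\sum_{\bk'\prec\bk}\R y_{\bk'}$. If $\kappa_k=b+Lm$, the eigenvalue of $\sY_k$ is
\[
\zeta_k=a_b^{-1}t^{c_b}p^m\hbar^{-r_k}.
\]
\end{prop}

\begin{proof}
For $j<k$ let $\sG_{jk}$ be $\sT\sP$ acting on the factors $j,k$. Then
\[
\sY_k=\sG_{k,k+1}\cdots\sG_{k,N}\,\sD_k\,\sG_{1,k}^{-1}\cdots\sG_{k-1,k}^{-1}.
\]
By (\ref{T}), $\sG_{jk}$ is triangular for $\prec$. Its diagonal entry is $1$ if $\kappa_j\not\equiv\kappa_k$. Otherwise the entry is $-q$ if $\kappa_j<\kappa_k$, and $-q^{-1}$ if $\kappa_j\ge\kappa_k$. So $\sY_k$ is triangular with diagonal entry $D(\kappa_k)(-q)^{N_b-1-2r_k}=\zeta_k$. Since $\deg\zeta_k=l\kappa_k$, the joint spectrum is simple.
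\end{proof}

\subsubsection{}\label{intertw}
Let $\sP_k$ act on sequences by transposition, and put $\omega\bk=(\kappa_2,\dots,\kappa_N,\kappa_1+L)$.

\begin{prop}
We have $\omega\Phi_\bk=\Phi_{\omega\bk}$. With $\xi=\zeta_{k+1}/\zeta_k$,
\[
\sT_k\Phi_\bk=\frac{q-q^{-1}}{1-\xi}\,\Phi_\bk+
\begin{cases}
\Phi_{\sP_k\bk}&(\kappa_k<\kappa_{k+1}),\\
0&(\kappa_k=\kappa_{k+1}),\\
\theta(\xi)\theta(\xi^{-1})\,\Phi_{\sP_k\bk}&(\kappa_k>\kappa_{k+1}).
\end{cases}
\]
In the middle case $\xi=\hbar$ and $\sT_k\Phi_\bk=-q^{-1}\Phi_\bk$.
\end{prop}

\begin{proof}
By the relations in \ref{daha} and the degrees of the eigenvalues, $\omega\Phi_\bk$ is a multiple of $\Phi_{\omega\bk}$. It equals $\zeta_1^{-1}\sX_N\varpi\Phi_\bk$, and $\sX_N\varpi y_\bk=D(\kappa_1)y_{\omega\bk}$. For $\kappa_1\equiv b$ we have $\inv\omega\bk-\inv\bk=N_b-1-2r_1$. So the multiple is $1$.

The vector $(\sT_k-\frac{q-q^{-1}}{1-\xi})\Phi_\bk$ is zero, or an eigenvector with $\zeta_k$ and $\zeta_{k+1}$ exchanged. It is therefore a multiple of $\Phi_{\sP_k\bk}$, and it vanishes if $\kappa_k=\kappa_{k+1}$. If $\kappa_k<\kappa_{k+1}$, then $\sP_k\bk\succ\bk$. Only the leading term of $\Phi_\bk$ then contributes to the coefficient of $y_{\sP_k\bk}$, and (\ref{T}) shows that the multiple is $1$. The last case follows from the quadratic relation.
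\end{proof}

\subsubsection{}\label{limit}
Extend $\bk$ by $\kappa_{k+N}=\kappa_k+L$. Let $\ell(\bk)$ be the number of pairs $j<k$ with $1\le j\le N$ and $\kappa_j>\kappa_k$. It is invariant under $\omega$, and $\ell(\sP_k\bk)=\ell(\bk)+1$ when $\kappa_k<\kappa_{k+1}$.

Consider all ratios $\xi=\zeta_k/\zeta_j$ of positive degree. Each has colour $0$, and \emph{none is a power of $t$}, because entries in the same class modulo $L$ have different $r_k$. Let $\mathfrak s$ be the $\Z[q^{\pm1}]$-span of the non-empty products of the elements $(1-\xi)^{-1}$. All elements of $\mathfrak s$ are small.

\begin{prop}
The limits $\sm_\bk=\lim\Phi_\bk$ exist and form an $\A$-basis of $\mathbb M$. We have
\[
\Phi_\bk\in\sm_\bk+\sum_{\ell(\bk')<\ell(\bk)}\mathfrak s\,\sm_{\bk'}.
\]
If $\bk$ is non-decreasing, then $\sm_\bk=(-q)^{-\inv\bk}y_\bk$.
\end{prop}

\begin{proof}
If $\ell(\bk)=0$, then $0\le\kappa_k-\kappa_j\le L$ for $j<k\le N$. By (\ref{T}), $y_\bk$ is then an eigenvector of every $\sG_{jk}$, so $\Phi_\bk=(-q)^{-\inv\bk}y_\bk$.

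Every other $\Phi_\bk$ is reached from these by applying $\omega^{\pm1}$ and length-increasing operators $\sT_k-(q-q^{-1})/(1-\xi)$ with $\deg\xi>0$. So its coefficients are bounded, with limits in $\Z[q^{\pm1}]$. The $\sm_\bk$ form a basis by triangularity. Taking limits in Proposition \ref{intertw} gives $\omega\sm_\bk=\sm_{\omega\bk}$ and
\begin{equation}\label{standard}
\sT_k\sm_\bk=
\begin{cases}
\sm_{\sP_k\bk}&(\kappa_k<\kappa_{k+1}),\\
-q^{-1}\sm_\bk&(\kappa_k=\kappa_{k+1}),\\
\sm_{\sP_k\bk}+(q-q^{-1})\sm_\bk&(\kappa_k>\kappa_{k+1}).
\end{cases}
\end{equation}
The expansion of $\Phi_\bk$ now follows by the same induction on $\ell(\bk)$.

For the last claim, note that $\sY_1\cdots\sY_k=\mathsf C\,\sD_1\cdots\sD_k$, where $\mathsf C$ is a product of operators $\sT_j$ and $\sP_j$. Hence the vector
\[
(\zeta_1\cdots\zeta_k)^{-1}\sD_1\cdots\sD_k\Phi_\bk=\mathsf C^{-1}\Phi_\bk
\]
has bounded coefficients. So if $y_{\bk'}$ occurs in $\sm_\bk$, then $\sum_{j\le k}\kappa_j'\le\sum_{j\le k}\kappa_j$ for all $k$, with equality for $k=N$. For non-decreasing $\bk$, summation by parts gives $\langle\bk'-\bk,\bk\rangle\ge0$. Together with $\|\bk'\|\le\|\bk\|$ this forces $\bk'=\bk$.
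\end{proof}

\subsection{Eigenvectors in the q-Fock space}

\subsubsection{}\label{psi}
Let $u$ be a normally ordered wedge. Rearrange its factors so that $\be$ is non-decreasing, of type $\bd$, and the sequence $\underline\bk$ is increasing on each segment. Define
\[
\Psi(u)=[\Phi_{\underline\bk}]_\bd,\qquad\Psi^\lambda=\Psi(u_\lambda).
\]

\begin{prop}
We have $u=[\sm_{\underline\bk}]_\bd=\lim\Psi(u)$. For a suitable order on the multipartitions of size $n$,
\begin{equation}\label{Ptriang}
\Psi^\lambda\in u_\lambda+\sum_{\mu<\lambda}\mathfrak s\,u_\mu .
\end{equation}
For $g\in\A[z^{\pm1}]$ we have $\sF_i(g)\rF_{n-1}\subset\rF_n$. The lattice $\rF_n$ is stable under the operators $\sum_k(t^i\sY_k^{-1})^m$, where $k$ runs over the $i$-th segment and $m\in\Z$.
\end{prop}

\begin{proof}
If $\epsilon_k>\epsilon_{k+1}$, then $f\otimes v_\be=\sT_kf\otimes v_{\sP_k\be}$ in $\bigwedge$. Start from $u=y_\bk\otimes v_\be$, and first reverse $\be$ on each run of equal entries of $\bk$. This produces the factor $(-q)^{-\inv\bk}$, which turns $y_\bk$ into $\sm_\bk$. Then finish sorting $\be$ by adjacent transpositions. Each of them has $\kappa_k<\kappa_{k+1}$, so (\ref{standard}) gives $u=[\sm_{\underline\bk}]_\bd$.

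By (\ref{standard}) again, $[\sm_{\bk'}]_\bd$ vanishes if a segment has a repeated entry. Otherwise it is a power of $q$ times the wedge obtained by sorting the segments, and sorting does not increase $\ell$. If $y_\bk\in\mathbb M^\le$, then $\Phi_\bk$ and $\sm_\bk$ involve only tensors in $\mathbb M^\le$ with the same sum of entries. This proves (\ref{Ptriang}), for any order refining $\ell(\underline\bk)$.

It also shows that the $\A$-span of all the $u_\lambda$ is $\sum_\bd[\mathbb M^\le]_\bd$. The remaining claims follow.
\end{proof}

\subsubsection{}\label{formula}
\begin{thm}
In the basis $\Psi^\lambda$, the operators $\sE_i(g)$ and $\sF_i(g)$ are given by (\ref{EF}).
\end{thm}

\begin{proof}
Each row of $\lambda$ has an \emph{outer node} $(b,r,\lambda^{(b)}_{r+1})$ and an \emph{inner node} $(b,r,\lambda^{(b)}_{r+1}-1)$. For an empty row the inner node lies in column $-1$. If the row sits at position $k$ of $\underline\bk$, in segment $\epsilon$, then $r_k=r$. So these two nodes have weights $t^\epsilon/\zeta_k$ and $t^{\epsilon-1}/\zeta_k$. Their colours are $\epsilon$ and $\epsilon-1$.

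Suppose $k$ and $k+1$ lie in one segment and $\kappa_k<\kappa_{k+1}$. Proposition \ref{intertw} gives
\begin{equation}\label{swap}
[\Phi_{\sP_k\bk}]_\bd=\theta(\zeta_{k+1}/\zeta_k)\,[\Phi_\bk]_\bd ,
\end{equation}
and this factor is non-zero. It also follows that $[\Phi_\bk]_\bd=0$ whenever a segment has a repeated entry.

Consider $\sF_i(g)$. Fix a row in segment $i$, with outer node $X$. Let $P$ and $Q$ run over the outer and inner $i$-nodes of the other rows. Move the chosen row to the front of its segment, obtaining a sequence $\bk'$. By (\ref{swap}),
\[
\Psi^\lambda=\prod_{P>X}\theta(\chi_P/\chi_X)^{-1}\,[\Phi_{\bk'}]_\bd .
\]
Apply the definition in \ref{sw} to this representative and expand by Proposition \ref{intertw}. Exactly one term carries the chosen row to the end of the segment. It has $j=d_i-1$, and its coefficient is
\[
g(\chi_X)\prod_{P>X}\theta(\chi_P/\chi_X)\,\theta(\chi_X/\chi_P).
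\]
The row now stands at the front of the next segment; for $i=l$ it is put there by $\omega^{-1}$. If $X$ is not addable, that segment has a repeated entry and the class is zero. Otherwise sorting it gives $\prod_{Q>X}\theta(\chi_Q/\chi_X)\,\Psi^{\lambda\cup X}$. All other terms are zero or multiples of $\Psi^{\lambda\cup X'}$ with $X'\ne X$. So the coefficient of $\Psi^{\lambda\cup X}$ is
\begin{equation}\label{rows}
g(\chi_X)\prod_{P>X}\theta(\chi_X/\chi_P)\prod_{Q>X}\theta(\chi_Q/\chi_X).
\end{equation}

For $\sE_i^\circ(g)$, take a row in segment $i+1$ with inner node $X$, and start with that row at the end of its segment. The same computation gives (\ref{rows}) with both inequalities reversed.

If two consecutive rows have equal length, the outer node $P$ of the second and the inner node $Q$ of the first satisfy $\chi_P=\hbar\chi_Q$. Their factors cancel by (\ref{theta}). The unpaired nodes are the addable nodes, the removable nodes, and the inner nodes of the last rows $r=N_b-1$.

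These last nodes have weights $\rho_b$ and content $-lM$. Since $|\lambda|<\min N_b$, they lie below all addable and removable nodes. So they affect only $\sE^\circ_0$, where they contribute the factor $\prod_b\theta(\rho_b/\chi_X)$ and $L$ extra terms with $\chi_X=\rho_b$. The definition of $\sE_0$ cancels that factor and kills those terms.
\end{proof}

\subsubsection{}\label{bar}
Define a bar-semilinear involution of $\mathbb M\otimes\R$ by $\overline{\Phi_\bk}=\Phi_\bk$. Since $\overline{\theta(\xi)}=\theta(\xi)$, Proposition \ref{intertw} gives
\[
\overline{\omega f}=\omega\overline f,\qquad\overline{\sT_kf}=\sT_k^{-1}\overline f .
\]
It also fixes the $\sm_\bk$ with $\ell(\bk)=0$. Hence it is the Kazhdan-Lusztig involution of the parabolic module (\ref{standard}).

It descends to $\bigwedge$ by $\overline{[f]_\bd}=[\overline f]_\bd$. This is the \textbf{bar involution} of \cite{LT} and \cite{Ug}, up to the convention changes noted in \ref{horizontal}. By construction $\overline{\Psi^\lambda}=\Psi^\lambda$.

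\section{Isomorphism}\label{isom}

Identify $\Psi^\lambda$, $[\lambda]$ and $\pt_\lambda$ with one another. By Proposition \ref{geom} and Theorem \ref{formula}, this matches the operators on the two sides. Now $\rF_n$ and $\rK_n$ are two lattices in $\mathcal F_n$, and each has a basis that is unitriangular with respect to the $[\lambda]$. We show that they coincide at every height one prime.

\subsection{Lattices at a height one prime}

\subsubsection{}\label{blocks}
Fix a height one prime $\fp$ of $\A$. Let $\cO$ be the local ring and $\Bbbk$ the residue field. The monomials in $\X$ that have colour $0$ and are congruent to $1$ modulo $\fp$ form a subgroup $\X_\fp$. It is cyclic, since $1-w$ and $1-w'$ are coprime for multiplicatively independent $w,w'$. Let $\nu$ be a generator.

If $\nu=1$, all denominators in (\ref{Striang}) and (\ref{Ptriang}) are units of $\cO$. Then $\rF_{n,\fp}$ and $\rK_{n,\fp}$ both equal $\bigoplus\cO[\lambda]$.

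\emph{Assume from now on that $\nu\ne1$.} The prime $\fp$ is then generated by a factor of $1-\nu$, so $\Bbbk$ has characteristic zero. The group $G=\X/\X_\fp$ embeds in $\Z/l\Z\times\Bbbk^\times$.

A \textbf{block} is the set of all multipartitions for which $V_\lambda$ has a given image in $\Z[G]$. The image $\sum_{y\in G}m_yy$ of $C_\lambda$ depends only on the block. The block is \textbf{dominant} if all $m_y\ge0$.

\begin{lem}
Each of $\rF_{n,\fp}$ and $\rK_{n,\fp}$ is the direct sum of its intersections with the spans of the blocks. For a block $\{\lambda\}$ with one element, both intersections are $\cO[\lambda]$.
\end{lem}

\begin{proof}
In characteristic zero, an element of $\Z[G]$ is determined by the power sums in $\Bbbk$ of its parts of each colour. So the eigenvalues of the $H_{i,m}$ separate the blocks modulo $\fp$. By the Chinese remainder theorem, the projections to the blocks are polynomials over $\cO$ in these operators. This splits $\rK_{n,\fp}$.

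The diagonal operators in Proposition \ref{psi} record the power sums of the weights of the outer nodes. The sum of these weights is $\mathrm{const}-(1-t)V_\lambda$. If $t$ has infinite order in $G$, then $1-t$ is not a zero divisor in $\Z[G]$, and the same argument splits $\rF_{n,\fp}$. If $t$ has finite order, then $\nu$ is a power of $t$. In that case $\mathfrak s\subset\cO$ by \ref{limit}, so $\rF_{n,\fp}=\bigoplus\cO[\lambda]$.

For a block $\{\lambda\}$, projecting the basis vector with leading term $[\lambda]$ shows that $[\lambda]$ lies in the lattice. By unitriangularity, $c[\lambda]$ lies in the lattice only if $c\in\cO$.
\end{proof}

\subsubsection{}\label{dominant}
\begin{lem}
Suppose that some block has more than one element. Then
\begin{equation}\label{good}
\text{$\hbar$ has infinite order in $G$, and neither $s$ nor $t$ lies in $\hbar^\Z\subset G$.}
\end{equation}
Moreover, every dominant block has exactly one element.
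\end{lem}

\begin{proof}
Two distinct nodes must have the same weight in $G$. Up to inversion, $\nu$ therefore has one of the following three forms.

\emph{(a) $\nu=s^mt^n$ with $m,n\ge0$.} The nodes with a given weight in $G$ form a chain for the product order in one component. A Young diagram meets such a chain in an initial segment. So all blocks have one element, and this case is excluded.

\emph{(b) $\nu=s^mt^{-n}$ with $m,n>0$.} In every element of $\X_\fp$, the exponents of $s$ and $t$ differ by a multiple of $m+n\ge2$. Hence $s,t\notin\hbar^\Z$. Grade $G$ by giving $s,t,a_b$ the heights $n,m,0$. Then $\hbar$ has positive height, which proves (\ref{good}). If $\lambda\ne\emptyset$, take a node $X\in\lambda$ of maximal height. It is removable, and $\hbar\chi_X$ is higher than every addable node. So $m_{\hbar\chi_X}<0$, and only $\{\emptyset\}$ is dominant.

\emph{(c) $\nu=a_ba_{b'}^{-1}s^mt^n$ with $b\ne b'$.} Here $s$ and $t$ are independent in $G$, so (\ref{good}) holds. In a dominant block all components other than $b$ and $b'$ are empty. Let $a_bV'$ be the image of $V_\lambda$, where $V'\in\Z[s^{\pm1},t^{\pm1}]$. Dominance says that
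\[
1+s^mt^n-(1-s)(1-t)V'
\]
is a sum of two monomials. Setting $s=1$, and then $t=1$, shows that this sum is $1+s^mt^n$ or $s^m+t^n$. Hence
\[
V'=0\qquad\text{or}\qquad V'=\frac{(1-s^m)(1-t^n)}{(1-s)(1-t)} .
\]
In either case, one of the monomials $1$ and $s^mt^n$ is absent from $V'$. The corresponding diagram $\lambda^{(b)}$ or $\lambda^{(b')}$ is then empty, and $V'$ determines the other.
\end{proof}

\subsubsection{}\label{generate}
The next lemma is a local form of the fact that highest weights of integrable modules over quantum loop algebras are dominant (\cite{CP}). Compare also the cyclicity theorem for standard modules in \cite{Nak2}. We give a direct proof, which includes the case $l=1$.

\begin{lem}
Assume (\ref{good}), and let $B$ be a non-dominant block of degree $n$. Then the $B$-component of $\rK_{n,\fp}$ is the projection to $B$ of $\sum_{i,g}F_i(g)\rK_{n-1,\fp}$, where $g$ runs over $\cO[z^{\pm1}]$.
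\end{lem}

\begin{proof}
\emph{Step 1: local operators.} By (\ref{good}), $\gamma$ and $q-q^{-1}$ are units of $\cO$, and so is $1-s$ if $l=1$. Hence $\rK_\fp$ is stable under all $E_i(g)$ and $F_i(g)$, in all degrees.

For $x\in G$ of colour $i$, define $E_x(g)$ and $F_x(g)$ by keeping in (\ref{EF}) only the nodes $X$ of weight $x$ in $G$. In any bounded range of degrees they equal $E_i(\iota g)$ and $F_i(\iota g)$ for some $\iota\in\cO[z]$. Indeed, the Chinese remainder theorem provides $\iota$ equal to $1$ at the relevant weights of $i$-nodes that map to $x$, and to $0$ at the others. So these operators preserve $\rK_\fp$. By (\ref{bracket}), $E_x$ commutes with $F_{x'}$ for $x'\ne x$.

We let all operators act on the right on $\Bbbk$-linear functionals on $\rK_\fp\otimes\Bbbk$. Let $\varphi$ be a functional supported on one block, and suppose it is a simultaneous eigenvector of the $H_{j,m}$. On each block, the coefficients of both expansions of $K_i(z)$ are polynomials over $\cO$ in the $H_{j,m}$. So (\ref{bracket}) gives
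\begin{equation}\label{local}
\varphi\,[E_x(g),F_x(g')]=\frac{\gamma}{q-q^{-1}}\Res_{z=x}\Bigl(gg'\prod_{\col y=i}\theta(z/y)^{m_y}\frac{dz}z\Bigr)\,\varphi .
\end{equation}
Here $x$ and $y$ are identified with their images in $\Bbbk$. The product has a pole of order exactly $m_x-m_{\hbar x}$ at $x$.

\emph{Step 2: bad triples.} For $\varphi\ne0$ as above, $x\in G$ and $j\ge0$, call $(\varphi,x,j)$ \emph{bad} if the following hold for all $g$.
\begin{enumerate}
\item[(i)] $\varphi F_y(g)=0$ and $m_y\ge0$ for every $y=\hbar^{-k}x$ with $k\ge1$.
\item[(ii)] $\varphi F_x((z-x)^jg)=0$.
\item[(iii)] $m_{\hbar x}+j<0$.
\end{enumerate}
The commutator of $H_{i,m}$ with $F_y(g)$ is $F_y(z^mg)$ or $0$. So the vanishing conditions in (i) and (ii) define a subspace stable under the $H_{i,m}$. If this subspace is non-zero on a block, it contains an eigenvector there.

Suppose the lemma fails. By Nakayama's lemma, some non-zero functional on $B$ is killed by all $F_i(g)$. We may take it to be an eigenvector $\varphi$. Since $B$ is not dominant and $\hbar$ has infinite order, there is $y$ with $m_y<0$ and $m_{\hbar^{-k}y}\ge0$ for all $k\ge1$. Then $(\varphi,\hbar^{-1}y,0)$ is bad.

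\emph{Step 3: adding a node.} Let $(\varphi,x,j)$ be bad. If $m_x<0$, then $(\varphi,\hbar^{-1}x,0)$ is also bad, and we pass to it. So we may assume $m_x\ge0$. Then $d=m_x-m_{\hbar x}$ is larger than $j$. Put
\[
\varphi'=\varphi\,E_x\bigl((z-x)^{d-1-j}\bigr).
\]
By (ii) and (\ref{local}), $\varphi'F_x((z-x)^jg)$ equals $g(x)\varphi$ times a non-zero constant. Thus $\varphi'\ne0$, and $\varphi'$ satisfies (ii) with $j+1$ in place of $j$. It satisfies the vanishing in (i), because $E_x$ commutes with those $F_y$.

The block of $\varphi'$ has one more node, of weight $x$. This changes $C_\lambda$ by $-x-\hbar x+sx+tx$. By (\ref{good}), $sx$ and $tx$ lie outside the coset $\Sigma=\hbar^\Z x$. So the inequalities in (i) and (iii) hold for $(x,j+1)$. Passing to an eigenvector, we obtain a bad triple on the new block.

\emph{Step 4: contradiction.} Repeating Step 3 gives multipartitions with arbitrarily many nodes of weight in $\Sigma$, and with at most $n$ other nodes. By (\ref{good}), two adjacent nodes cannot both have weight in $\Sigma$. So a node with weight in $\Sigma$ is either a corner $(b,0,0)$ or the immediate successor, in its row or column, of one of the other nodes. There are at most $L+2n$ such nodes, a contradiction.
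\end{proof}

\subsubsection{}\label{equal}
\begin{prop}
$\rF_n=\rK_n$.
\end{prop}

\begin{proof}
Both are free modules over the normal domain $\A$, so it suffices to compare them at each $\fp$. The case $\nu=1$ was settled in \ref{blocks}. Otherwise we use induction on $n$, the case $n=0$ being clear.

By Lemma \ref{blocks}, the lattices split into blocks and agree on blocks with one element. Let $B$ be a larger block. By Lemma \ref{dominant}, (\ref{good}) holds and $B$ is not dominant. Lemma \ref{generate} and the induction hypothesis show that the $B$-component of $\rK_{n,\fp}$ is the projection of $\sum F_i(g)\rF_{n-1,\fp}$. This lies in $\rF_{n,\fp}$ by Proposition \ref{psi} and Lemma \ref{blocks}.

Hence $\rK_{n,\fp}\subset\rF_{n,\fp}$. The matrix of this inclusion has determinant $1$, since both lattices have unitriangular bases. So the inclusion is an equality.
\end{proof}

\subsection{Main theorem}\label{main}

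\begin{thm}
Let $l\ge1$, $L\ge1$ and $(c_1,\dots,c_L)\in\Z^L$. The vectors $\Psi^\lambda$, the operators $\sE_i(g)$ and $\sF_i(g)$, and the bar involution do not depend on $M$ in the range \ref{range}. The map
\[
\Theta\colon\rF\otimes\R\longrightarrow\rK^{\mathbb T}(\M)\otimes\R,\qquad\Psi^\lambda\longmapsto\pt_\lambda,
\]
has the following properties.
\begin{enumerate}
\item[(1)] It is an isomorphism of representations.
\item[(2)] It restricts to an isomorphism of $\A$-modules $\rF\simeq\rK^{\mathbb T}(\M^+)$.
\item[(3)] $\Theta(u_\lambda)=S_\lambda^+$ for every $\lambda$.
\item[(4)] $\Theta(\overline v)=\mathbb D\,\Theta(v)$ for every $v$. In particular $\Theta(\overline{u_\lambda})=S^-_\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
First fix $M$, and work in degrees $n<\min N_b$. Part (1) is Proposition \ref{geom} together with Theorem \ref{formula}. Part (2) is Proposition \ref{equal}.

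By (2), the matrix $\Gamma$ that expresses the $\Theta(u_\lambda)$ in the basis $S^+_\mu$ has entries in $\A$. The matrices in (\ref{Striang}) and (\ref{Ptriang}) are unitriangular with small off-diagonal entries, and so are their inverses. Hence $\Gamma-1$ has small entries. A small element of $\A$ is zero, so $\Gamma=1$. This is (3).

Both involutions in (4) are semilinear, and they fix $\Psi^\lambda$ and $\pt_\lambda$ respectively (\ref{bar}, \ref{duality}). This proves (4).

Finally, (3) shows that $\Theta$ is independent of $M$. So are the vectors, operators and involution that it transports from K-theory.
\end{proof}

\subsection{Consequences}

\subsubsection{}\label{horizontal}
Let $l\ge2$. The operators $\sE_i(1)$ and $\sF_i(1)$ preserve $\rF$, and their matrices in the basis $u_\lambda$ are bounded. These matrices therefore equal their limits. By (\ref{EF}) and (\ref{Ptriang}),
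\[
\sE_i(1)u_\lambda=\sum_{X\in R_{\lambda,i}}q^{n^<(X)}u_{\lambda\setminus X},\qquad
\sF_i(1)u_\lambda=\sum_{X\in A_{\lambda,i}}q^{-n^>(X)}u_{\lambda\cup X}.
\]
Here $n^{<}(X)$ is the number of addable $i$-nodes of $\lambda$ below $X$, minus the number of removable ones, and $n^>(X)$ is defined likewise. This is the standard level $L$ action of \cite[Theorem 2.1]{Ug}, with $q$ inverted and the order of the components reversed.

The matrix of $\sE_0^\circ(1)$ on wedges has entries in $\Z[q^{\pm1}]$, so it too equals its limit. Since $\lim\prod_b\theta(\rho_b/\chi_X)=q^{-L}$, the proof of Theorem \ref{formula} shows that $q^L\sE_0^\circ(1)u_\lambda-\sE_0(1)u_\lambda$ involves only wedges having a factor with $m>M$. Thus $e_0=\sE_0(1)$, as announced in \ref{TUaction}.

\subsubsection{}
\begin{cor}
For every homomorphism from $\A$ to a commutative ring $\A'$, the map $\Theta$ induces an isomorphism
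\[
\rF\otimes_\A\A'\simeq\rK^{\mathbb T}(\M^+)\otimes_\A\A' .
\]
It intertwines the operators $E_i(z^n)$ and $F_i(z^n)$ if $l\ge2$, and their multiples by $1-s$ if $l=1$.
\end{cor}

\begin{proof}
Combine parts (1) and (2) of Theorem \ref{main} with Proposition \ref{geom}.
\end{proof}

\subsubsection{}
\begin{cor}
The vector $\eu(T_\lambda^+)\Psi^\lambda$ is an $\A$-linear combination of wedges. The coefficient of $\Psi^\mu$ in $u_\lambda$ is $S_\lambda^+|_\mu/d_\mu$.
\end{cor}

\begin{proof}
The structure sheaf of the point $\lambda$ lies in $\rK$, and it is a unit times $\eu(T_\lambda^+)\pt_\lambda$. The second claim follows from part (3) of Theorem \ref{main}.
\end{proof}

For $l=L=1$, the first claim is the integrality of the integral forms of the Macdonald polynomials. In general, the second claim computes all fixed point restrictions of $S^+_\lambda$ from the recursion in Proposition \ref{intertw}.

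\subsubsection{}
Uglov's canonical basis vectors $G^+_\lambda$ and $G^-_\lambda$ are the unique bar-invariant elements of $u_\lambda+\sum_\mu q\Z[q]u_\mu$ and of $u_\lambda+\sum_\mu q^{-1}\Z[q^{-1}]u_\mu$. Their coefficients are parabolic Kazhdan-Lusztig polynomials of affine type $A$, up to signs (\cite{Ug}). Parts (3) and (4) of Theorem \ref{main} translate this as follows.

\begin{cor}
The matrix expressing the $S^-_\lambda$ in the basis $S_\mu^+$ is the matrix of Uglov's bar involution. The class $\Theta(G_\lambda^+)$ is the unique $\mathbb D$-invariant element of
\[
S_\lambda^++\sum_\mu q\,\Z[q]\,S_\mu^+\ \subset\ \rK^{\mathbb T}(\M^+).
\]
The class $\Theta(G_\lambda^-)$ is characterized in the same way, with $q^{-1}$ in place of $q$. Each of the two families is an $\A$-basis of $\rK^{\mathbb T}(\M^+)$.
\end{cor}

\end{document}
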